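\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Optimal reconstruction of a neural network from noisy firing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The couplings of a firing-rate network with unknown monotone gain functions can be inferred from a chaotic time series, as was demonstrated numerically by Pikovsky [Phys. Rev. E 93, 062313 (2016)]. We present a method based on integrals over excursions of the signal, and prove that its error is of optimal order under measurement noise of any amplitude. For gains of smoothness $\beta\ge1$ and $N$ samples in a fixed time window, the couplings and the time constants are found with error of order $N^{-\min\{1/2,\,4\beta/(4\beta+5)\}}$, and no method does better. Chaos is not needed: for almost all gains in a family of sigmoids, one oscillation of a node determines its incoming couplings.
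\end{abstract}
\maketitle

\section{Introduction}

Finding the links of a network from the motion of its units is a task shared by many sciences, and it is central to the analysis of multichannel recordings of the brain~\cite{reviews}. General-purpose methods detect statistical dependence between the channels. If the form of the equations is known, one can ask for the coupling constants themselves, even when the nonlinear functions in these equations are unknown.

For firing-rate networks such a method was proposed by Pikovsky~\cite{P16}; related methods for time-delayed units are due to Sysoev et al.~\cite{Sysoev}. It looks for pairs of instants at which a gain function has the same output. The inputs then agree as well, which gives linear equations for one row of the coupling matrix. The method was tested on long chaotic series, and in the journal version also with weak noise. A later variant for voltages was reported to work for complex periodic regimes, but not for sine-like ones~\cite{P17}. To our knowledge, neither uniqueness nor an error bound has been proved for these methods.

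The available rigorous results concern other settings. Parameters of an otherwise known vector field can be estimated at the rate $N^{-1/2}$~\cite{parametric}. For additive or general unknown vector fields, nonparametric rates and consistent detection of links have been established~\cite{nonparametric}. Identification from one trajectory has been studied for finite dictionaries of functions~\cite{Boulle}, and for general vector fields~\cite{Shumaylov}, where it is tied to chaos. The stability bound of Ref.~\cite{Shumaylov} for finite-dimensional models assumes mixing and a bound on the derivative of the noise.

In this paper we give a method with proved guarantees for the model of Ref.~\cite{P16}, leaving the gains unknown. We show that for generic gains one oscillation makes the problem nondegenerate (Theorem~\ref{th:id}). In the nondegenerate case, arbitrary errors of size $\delta$ produce an error $O(\delta)$, and independent errors of any fixed variance produce an error of order
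\begin{equation}
r_N=N^{-\min\{1/2,\;4\beta/(4\beta+5)\}}
\label{eq:rate}
\end{equation}
(Theorem~\ref{th:up}). Neither order can be improved (Theorem~\ref{th:low}). Thus the rate $N^{-1/2}$ of a fully parametric model is attainable exactly when $\beta\ge5/4$.

The exponent in (\ref{eq:rate}) is known from the estimation of integral functionals of a derivative, and we take the second-order correction and the random-sign lower bound from that theory~\cite{functionals}. Correlated perturbations of two unknown functions were used in Ref.~\cite{Robins}, and our dimension count follows the pattern of Ref.~\cite{generic}. The new elements are the reduction of the network problem to integral functionals free of the gain, the proof of its nondegeneracy, and a lower bound built from exact solutions of the network equations.

Section~\ref{sec:model} specifies the network and the data. Section~\ref{sec:rec} describes the method and then states and proves the three theorems. Limitations are discussed in the Conclusions.

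\section{Neural Network Model and its Observation}
\label{sec:model}

The firing rates of $n\ge2$ nodes obey~\cite{ET}
\begin{equation}
\tau_j\dot x_j+x_j=F_j(u_j),\qquad u_j=\sum_{k=1}^n w_{jk}x_k,\qquad 0\le t\le T .
\label{eq:net}
\end{equation}
The gains $F_j$ are nondecreasing, and the time constants lie in a known interval $[\tau_-,\tau_+]$ with $0<\tau_-<\tau_+$. Everything else is unknown. The data are
\[
X_i=x(iT/N)+e_i,\qquad i=1,\dots,N,
\]
where $e_i$ are measurement errors.

All nodes are treated alike, so we consider the first one. We write $w_1\neq0$ for the first row of the coupling matrix, $u=u_1$, and $y=\tau_1\dot x_1+x_1=F_1(u)$. The length of $w_1$ can be absorbed in $F_1$. The target is therefore $\theta_*=(c_*,\tau_*)=(w_1/|w_1|,\tau_1)$. Trial values $\theta=(c,\tau)$ have $|c|=1$ and $\tau\in[\tau_-,\tau_+]$, and their error is
\[
\Delta(\theta)=\min_\pm|(\pm c,\tau)-\theta_*| .
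\]
The sign of $c$ is fixed afterwards by requiring a positive covariance between input and output.

We use the H\"older spaces $C^\beta$, with the convention that $C^1$ means Lipschitz. For $\beta\ge1$ we assume
\begin{equation}
\|F_j\|_{C^\beta}\le M,\qquad |w_{jk}|\le M,\qquad |x_j(0)|\le M .
\label{eq:class}
\end{equation}
Only the values of the gains at the visited inputs matter, so threshold-linear gains are included. By Eq.~(\ref{eq:net}), $x$ then lies in a known ball $\mathcal B_\beta$ of $C^{1+\beta}([0,T];\mathbb R^n)$. Constants $C$ and the constants in $O(\cdot)$ do not depend on $N$ or on the particular network.

\section{Reconstruction of the Connectivity Matrix}
\label{sec:rec}

\subsection{Method of Reconstruction}

Because $y$ is a function of $u$, a closed excursion in the plane $(u,y)$ encloses no area. We use this integrated form of the equal-level relation of Ref.~\cite{P16}.

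Let $\varphi(s)=\max(s,0)^{10}$; the exponent serves only to provide smoothness. An excursion is labelled by $\iota=(a,b,\lambda,\varepsilon)$, with $0\le a<b\le T$, a level $\lambda\in\mathbb R$, and a side $\varepsilon=\pm1$. Put $\varphi_\iota(z)=\varphi(\varepsilon(z-\lambda))$. For a curve $\xi(t)$ and a trial value $\theta$, let $z=\tau\dot\xi_1+\xi_1$ and
\begin{equation}
L_\iota[\xi,\theta]=\int_a^b\varphi_\iota(z)\,c\cdot\dot\xi\,dt,\qquad
\omega_\iota=\varphi\big(\varepsilon(\lambda-z(a))\big)\,\varphi\big(\varepsilon(\lambda-z(b))\big),\qquad
R[\xi,\theta]=\omega_\iota L_\iota .
\label{eq:R}
\end{equation}
We regard $R$ as a function of $\iota$, with norm $\|R\|^2=\sum_\varepsilon\int R^2\,da\,db\,d\lambda$. It vanishes unless $\lambda$ is in the range of $z$, so all integrations over $\iota$ below are confined to a bounded set.

On the true trajectory,
$L_\iota[x,\theta_*]=|w_1|^{-1}\int_{u(a)}^{u(b)}\varphi_\iota(F_1(v))\,dv$.
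The integrand is nonnegative and monotone in $v$. Hence
\begin{equation}
|L_\iota[x,\theta_*]|\le|x(b)-x(a)|\,\max\{\varphi_\iota(y(a)),\varphi_\iota(y(b))\}.
\label{eq:loop}
\end{equation}
The right side is zero whenever $\omega_\iota\ne0$. Therefore
\begin{equation}
R[x,\theta_*]=0 ,
\label{eq:zero}
\end{equation}
whatever the gain. No cutoff for its flat parts is needed.

The \emph{basic estimator} minimizes $\|R[\xi,\theta]\|$ over $\theta$. Here $\xi$ is the $L^2$ projection onto $\mathcal B_1$ of the step function equal to $X_i$ on $((i-1)T/N,iT/N]$. Since $R$ is linear in $c$, we have $\|R\|^2=c^{\mathsf T}B(\tau)c$ with an $n\times n$ matrix $B(\tau)$. As in Ref.~\cite{P16}, one solves an eigenvalue problem and scans over $\tau$.

The information in the trajectory is measured by
\[
\kappa=\inf_{\Delta(\theta)>0}\|R[x,\theta]\|/\Delta(\theta).
\]
We denote by $\mathcal N(\beta,M,\kappa_0)$ the set of networks and initial conditions that satisfy (\ref{eq:class}) and $\kappa\ge\kappa_0>0$.

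\subsection{Correction for Random Noise}
\label{sec:corr}

With independent errors we can also estimate what the smoothing has missed. Since the classes $C^\beta$ are nested, we may assume $1\le\beta\le2$. For $\xi\in\mathcal B_\beta$ put
\[
d=x-\xi,\qquad D=(d,\dot d),\qquad \rho=\|D\|_\infty,\qquad z_d=\tau\dot d_1+d_1 .
\]
Taylor's formula gives
\begin{align}
L_\iota[x,\theta]&=L_\iota[\xi,\theta]+\Lambda_1+\Lambda_2+O(\rho\|D\|_2^2),\label{eq:taylor}\\
\Lambda_1&=\int_a^b\big\{\varphi_\iota'(z)\,z_d\,c\cdot\dot\xi+\varphi_\iota(z)\,c\cdot\dot d\big\}dt,\nonumber\\
\Lambda_2&=\int_a^b\big\{\tfrac12\varphi_\iota''(z)\,z_d^2\,c\cdot\dot\xi+\varphi_\iota'(z)\,z_d\,c\cdot\dot d\big\}dt .\nonumber
\end{align}
Thus $\Lambda_1$ is a finite sum of terms $\int f\,dt$, and $\Lambda_2$ is a finite sum of terms $\langle f_1,f_2\rangle=\int f_1f_2\,dt$. Each of $f,f_1,f_2$ has the form $g\,d_j$ or $g\,\dot d_j$ with a known weight $g$. We split the powers so that on $[a,b]$ each $g$ is $\max(\varepsilon(z-\lambda),0)^m$, $m\ge4$, times a polynomial in $\theta$ and $\dot\xi$. Outside $[a,b]$ we set $g=0$.

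If $\omega_\iota\ne0$, then $g$ vanishes near $a$ and $b$. Consequently $g$, $\partial_\tau g$ and $\partial_\tau^2g$ are $T$-periodic $C^\beta$ functions of bounded norm.

Divide the samples into three parts according to $i$ modulo $3$. From one part compute a local polynomial estimate of $x$, and let $\xi$ be its $L^2$ projection onto $\mathcal B_\beta$. For independent centered errors of bounded variance, the standard bound~\cite{Tsybakov} gives
\begin{equation}
\mathbb E\|d\|_2^2\le CN^{-2(\beta+1)/(2\beta+3)};
\label{eq:pilot}
\end{equation}
projection onto a closed convex set containing $x$ does not increase the error. The other two parts give step functions $\hat d^{(1)},\hat d^{(2)}$, equal to the residual $X_i-\xi(iT/N)$ at the nearest sample time of that part.

For a trigonometric polynomial $\psi$ of period $T$ and $\omega_\iota\neq0$, we have
\[
\langle gd_j,\psi\rangle=\int_a^bg\psi\,d_j\,dt,\qquad
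\langle g\dot d_j,\psi\rangle=-\int_a^b\frac{d(g\psi)}{dt}\,d_j\,dt .
\]
Replace $d$ by $\hat d^{(l)}$ on the right, for all $\psi$ of degree at most $K=\lceil N^{2/(4\beta+5)}\rceil$. These numbers are the inner products with $\psi$ of a unique trigonometric polynomial $\hat f^{(l)}$ of degree at most $K$. We estimate $\int f$ by $\int\hat f^{(1)}$, and $\langle f_1,f_2\rangle$ by $\langle\hat f_1^{(1)},\hat f_2^{(2)}\rangle$. This defines $\hat\Lambda_1$ and $\hat\Lambda_2$. The \emph{corrected estimator} minimizes the norm of
\[
\hat R(\theta)=\omega_\iota\big(L_\iota[\xi,\theta]+\hat\Lambda_1+\hat\Lambda_2\big),
\]
which is again linear in $c$.

\subsection{Identifiability from One Oscillation}

Some oscillation is necessary. If $\dot u\neq0$ on $[0,T]$, then $c\cdot x$ is strictly monotone in time for every $c$ near $c_*$, and each such $c$ fits the data with a suitable monotone gain. Generically, one oscillation is also sufficient.

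\begin{theorem}
\label{th:id}
Fix smooth functions $S_k$ with $S_k'>0$. Let $F_k=P_k\circ S_k$, where the $P_k$ range over polynomials of a fixed degree, at least $2n^2+8n+9$. For Lebesgue-almost every choice of their coefficients the following holds, for all coupling matrices, time constants and solutions of (\ref{eq:net}). If $F_1'>0$ at the visited inputs, no $u_k$ is constant on a time interval, and $\dot x_1$ changes sign at least twice in $[0,T]$, then $\kappa>0$.
\end{theorem}

By (\ref{eq:zero}), the segment then determines $\theta_*$, and hence the rescaled gain on the visited range, among all models with monotone gains. The segment may be a transient, a chaotic piece, or just over one period of a limit cycle. Logistic $S_k$ and nearly linear $P_k$ give sigmoids arbitrarily close to those of Ref.~\cite{P16}. The proof uses two lemmas.

\begin{lemma}
\label{lem:open}
Suppose that (i) $R[x,\theta]\ne0$ whenever $\Delta(\theta)>0$, and (ii) the derivative of $R[x,\cdot]$ at $\theta_*$ is nonzero in every direction $(c',\tau')\neq0$ with $c'\perp c_*$. Then $\kappa$ is bounded away from zero for this network and for all networks whose $\theta_*$ and $(x,\dot x)$ are uniformly close enough to its own.
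\end{lemma}

\begin{proof}
Otherwise there are networks with $x_m\to x$, $\dot x_m\to\dot x$, $\theta_{*m}\to\theta_*$, and trial values $\theta_m$ with $\|R[x_m,\theta_m]\|/|\theta_m-\theta_{*m}|\to0$. Here the sign of $c_m$ is the one closer to $c_{*m}$. Pass to a subsequence on which $\theta_m$ converges. A limit other than $\theta_*$ contradicts (i). If the limit is $\theta_*$, a limit direction of $\theta_m-\theta_{*m}$ contradicts (ii), because $R[x_m,\theta_{*m}]=0$ and $\partial_\theta R$ is jointly continuous.
\end{proof}

Now let $x$ and $F_1$ be smooth, with $F_1'>0$. Suppose that $z=\tau\dot x_1+x_1$ crosses a level $\lambda_0$ transversally at two consecutive times $s<t$ in $(0,T)$. The crossings continue to smooth functions $s(\lambda),t(\lambda)$ with $s't'<0$. For a function $h$ of time we write $[h]=h(t(\lambda))-h(s(\lambda))$.

\begin{lemma}
\label{lem:cross}
For $\lambda$ near $\lambda_0$ the following hold.

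(a) If $R[x,\theta]=0$, then $[c\cdot x]=0$.

(b) If $\tau=\tau_*$ and the derivative in (ii) vanishes, then $F_1'(u)[c'\cdot x]+\gamma[x_1]=0$, where $\gamma=\tau'/(\tau_*|w_1|)$.

(c) $[x_1]$ does not vanish on any interval of $\lambda$.
\end{lemma}

\begin{proof}
Let $z>\lambda_0$ between the crossings and take $\varepsilon=1$; the other case is symmetric. Choose $a$ and $b$ just outside $[s,t]$, so that $\omega_\iota>0$ for $\lambda$ near $\lambda_0$. For a smooth function $h$,
\[
\partial_\lambda^{10}\int_a^b\varphi(z-\lambda)\,h\,dt=10!\int_{s(\lambda)}^{t(\lambda)}h\,dt .
\]
Taking $h=c\cdot\dot x$ gives (a).

In (b) we have $z=y$, $[u]=0$ and $L_\iota[x,\theta_*]=0$. The derivative of $L_\iota$ must therefore vanish:
\[
\int_a^b\varphi(y-\lambda)\,c'\cdot\dot x\,dt-\frac{\tau'}{|w_1|}\,\partial_\lambda\int_a^b\varphi(y-\lambda)\,\dot x_1\dot u\,dt=0 .
\]
Ten differentiations give $[c'\cdot x]=\tau'|w_1|^{-1}[\dot x_1\dot u/\dot y]$. Since $\dot y=F_1'(u)\dot u$ and $\tau_*[\dot x_1]=-[x_1]$, this is (b).

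Finally, $[x_1]\equiv0$ and $[z]=0$ imply $[\dot x_1]\equiv0$. Differentiating $[x_1]\equiv0$ then gives $\dot x_1(s)(t'-s')=0$. So $x_1$, and with it $z$, is constant near $s$. This contradicts transversality.
\end{proof}

Part (a) shows that (i) holds whenever the equal-level equations of Ref.~\cite{P16}, taken over regular levels with exact data, are solvable only at the true parameters.

\begin{proof}[Proof of Theorem~\ref{th:id}]
For every trial $\tau$, the function $e^{t/\tau}\dot x_1$ changes sign twice. Its derivative $e^{t/\tau}\dot z/\tau$ therefore takes both signs, and $z$ is not monotone. By Sard's theorem, $z$ has a pair of consecutive transversal crossings. Denote the states at these crossings by $p$ and $q$.

Let $m_0=n^2+4n+2$. We show that a failure of (i) or (ii) yields a solution of one of four systems
\[
E_m=0,\qquad m=2,\dots,m_0+1,
\]
at which the derivative of $(E_m)$ with respect to the polynomial coefficients has rank $m_0$. The $E_m$ will be smooth functions of these coefficients and of $m_0-1$ further variables: $p$, $q$, the matrix, the time constants, one vector and one scalar. The solutions of full rank form a manifold of dimension one less than the number of coefficients. Its projection onto the coefficients has measure zero. Together with Lemma~\ref{lem:open}, this will prove the theorem.

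Time derivatives are expressed through the state by Eq.~(\ref{eq:net}). For $m\ge2$,
\begin{equation}
x_k^{(m)}=\tau_k^{-1}F_k^{(m-1)}(u_k)\,\dot u_k^{\,m-1}+\dots,\qquad
\frac{d^mv}{dz^m}=\frac{v^{(m)}-(\dot v/\dot z)\,z^{(m)}}{\dot z^{\,m}}+\dots
\label{eq:top}
\end{equation}
The dots contain lower derivatives of the gains in the first formula, and lower time derivatives in the second.

In each case we find one gain whose highest derivative in $E_m$ enters with a nonzero coefficient, and whose order increases with $m$. The Jacobian with respect to these derivatives is then triangular and invertible. The orders do not exceed $m_0+2$. By Hermite interpolation, polynomials of degree $2m_0+5=2n^2+8n+9$ vary all such derivatives independently at two distinct inputs, so the rank is $m_0$.

\emph{Case 1: $v=c\cdot x$ is constant on a time interval, with $c\ne0$.}
Choose $k$ with $c_k\ne0$, and take for $p$ a state in this interval with $\dot u_k\ne0$. Put $E_m=v^{(m)}(p)$. The coefficient of $F_k^{(m-1)}$ is $c_k\dot u_k^{\,m-1}/\tau_k\ne0$. From now on we assume that this case does not occur.

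\emph{Case 2: (i) fails with $\tau\ne\tau_*$.}
By Lemma~\ref{lem:cross}(a), $v=c\cdot x$ satisfies $E_m=[d^mv/dz^m]=0$. If $[u]$ vanished on an interval, then $[y]=[z]=0$ would give $[x_1]=0$ there, against Lemma~\ref{lem:cross}(c). So we can choose a level with $[u]\ne0$, $\dot u(p)\ne0$ and $\dot v(p)\ne0$. We have $z=(\tau/\tau_*)F_1(u)+(1-\tau/\tau_*)x_1$. By (\ref{eq:top}), the coefficient of $F_1^{(m)}(u(p))$ is $(\tau/\tau_*)\dot v\dot u^m/\dot z^{m+1}$ at $p$, which is nonzero.

\emph{Case 3: (i) fails with $\tau=\tau_*$, or (ii) fails with $\tau'=0$.}
Now $[u]=0$, and $[v]=0$ for $v=c\cdot x$ with some $c$ not parallel to $w_1$. Put $E_m=[d^mv/du^m]$. The vector $\tilde c=c-(dv/du)\,w_1$ is nonzero and is the same at $p$ and $q$. Shrink the interval of levels so that, for some $k$, we have $\tilde c_k\ne0$, $\dot u_k(p)\ne0$, and either $[u_k]\ne0$ or $[u_k]\equiv0$. By (\ref{eq:top}), $F_k^{(m-1)}(u_k)$ enters $d^mv/du^m$ with the coefficient
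\[
\frac{\tilde c_k}{\tau_k}\Big(\frac{du_k}{du}\Big)^{m-1}\frac1{\dot u}.
\]
If $[u_k]\ne0$, we vary the derivatives at $u_k(p)$ alone. If $[u_k]\equiv0$, then $du_k/du$ agrees at $p$ and $q$, and the total coefficient is a nonzero multiple of $[1/\dot u]$. This is nonzero because $\dot u$ has opposite signs at $p$ and $q$.

\emph{Case 4: (ii) fails with $\tau'\ne0$.}
Put $v=c'\cdot x$. By Lemma~\ref{lem:cross}(b), $E_m=[d^m(F_1'(u)v+\gamma x_1)/du^m]=0$. By Lemma~\ref{lem:cross}(b,c), there is a level with $[v]\ne0$. The coefficient of $F_1^{(m+1)}(u)$ in $E_m$ is exactly $[v]$.
\end{proof}

\subsection{Accuracy in the Presence of Noise}

\begin{theorem}
\label{th:up}
(a) On $\mathcal N(1,M,\kappa_0)$, for arbitrary errors with $N^{-1}\sum_i|e_i|^2\le\delta^2$, the basic estimator satisfies $\Delta(\hat\theta)\le C(\delta+1/N)$.

(b) Let the $e_i$ be independent and centered, with $\mathbb E|e_i|^2\le\sigma^2$, and let $\beta\ge1$. For every $\alpha>0$ there is a constant $C$ such that, for all large $N$, the corrected estimator satisfies
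\[
\mathbb P\{\Delta(\hat\theta)>Cr_N\}\le\alpha
\]
uniformly on $\mathcal N(\beta,M,\kappa_0)$ and over the laws of the errors.
\end{theorem}

Part (a) assumes nothing about correlations of the errors or about their derivative. In part (b), the errors may be correlated between channels, and their laws need not be known.

\begin{proof}
\emph{Reduction to the residual at $\theta_*$.}
Let $\tilde R(\theta)$ be linear in $c$, and let $\tilde R-R[x,\cdot]$ have Lipschitz constant at most $\kappa/2$. Let $\hat\theta$ minimize $\|\tilde R\|$, with the sign of $\hat c$ closer to $c_*$. By (\ref{eq:zero}),
\[
\kappa\Delta(\hat\theta)\le\|R[x,\hat\theta]-R[x,\theta_*]\|\le2\|\tilde R(\theta_*)\|+\tfrac12\kappa\Delta(\hat\theta).
\]
Hence
\begin{equation}
\Delta(\hat\theta)\le4\|\tilde R(\theta_*)\|/\kappa .
\label{eq:red}
\end{equation}

Three further estimates hold for any $\xi\in\mathcal B_\beta$, $1\le\beta\le2$. First, differentiation of (\ref{eq:R}) shows that $R[\xi,\cdot]-R[x,\cdot]$ has Lipschitz constant at most $C\rho$.

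Second, if the weight $\omega_\iota$ computed from $(\xi,\theta_*)$ is nonzero, then $\varepsilon(y-\lambda)\le C\rho$ at $a$ and at $b$. So (\ref{eq:loop}) gives
\begin{equation}
|\omega_\iota L_\iota[x,\theta_*]|\le C\rho^{10}.
\label{eq:ends}
\end{equation}

Third, on an interval of length about $\ell\le T$, the function $d$ differs from a quadratic polynomial by $O(\ell^{1+\beta})$, and the derivatives differ by $O(\ell^\beta)$. Equivalence of norms on such polynomials gives
\begin{equation}
\|D\|_2\le C(\ell^{-1}\|d\|_2+\ell^\beta),\qquad \rho\le C(\ell^{-3/2}\|d\|_2+\ell^\beta).
\label{eq:interp}
\end{equation}

\emph{Part (a).}
Put $\eta=\delta+1/N$. We may assume that $\eta$ is small, since $\Delta$ is bounded. We have $\|d\|_2\le C\eta$. With $\beta=1$ and $\ell=\eta^{1/2}$, Eq.~(\ref{eq:interp}) gives $\|D\|_2^2\le C\eta$ and $\rho\le C\eta^{1/4}$.

When $\omega_\iota\neq0$, the weights in $\Lambda_1$ are Lipschitz and vanish at $a$ and $b$. Integration by parts gives $|\Lambda_1|\le C\|d\|_2$. Also $|\Lambda_2|\le C\|D\|_2^2$. By (\ref{eq:taylor}) and (\ref{eq:ends}), $\|R[\xi,\theta_*]\|\le C\eta$. Now (\ref{eq:red}) applies to $\tilde R=R[\xi,\cdot]$.

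\emph{Part (b).}
We write $O_P$ for bounds in probability that are uniform as in the theorem. With $\ell=N^{-1/(2\beta+3)}$, Eqs.~(\ref{eq:pilot}) and (\ref{eq:interp}) give $\|D\|_2=O_P(\ell^\beta)$ and $\rho=O_P(\ell^{\beta-1/2})$. Since $\beta\ge1$,
\begin{equation}
\rho\|D\|_2^2+\rho^{10}=O_P(N^{-1/2}).
\label{eq:rem}
\end{equation}

We now condition on $\xi$ and fix $\iota$ with $\omega_\iota\ne0$. Let $\Pi$ be the projection onto trigonometric polynomials of degree at most $K$. Each $f$ is a periodic $C^\beta$ function of bounded norm. Hence $\|\Pi f\|_{H^1}\le C$ and, by Jackson's theorem, $\|f-\Pi f\|_2\le CK^{-\beta}$.

The difference $\hat d^{(l)}-d$ is a deterministic function of size $O(1/N)$ plus independent centered errors on cells of length $O(1/N)$. Thus $\hat f^{(l)}=\Pi f+\vartheta+\zeta$, where $\vartheta$ is deterministic, $\zeta$ is centered, and
\[
|\langle\vartheta,\psi\rangle|\le CN^{-1}\|\psi\|_{H^1},\qquad
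\mathbb E\langle\zeta,\psi\rangle^2\le CN^{-1}\|\psi\|_{H^1}^2
\]
for $\psi$ of degree at most $K$. It follows that
\[
\|\vartheta\|_2\le CK/N,\qquad\|\vartheta\|_{H^1}\le CK^2/N\le C,\qquad\mathbb E\|\zeta\|_{H^1}^2\le CK^5/N .
\]

Taking $\psi=1$ shows that the terms of $\hat\Lambda_1$ have root-mean-square error $O(N^{-1/2})$. For a term of $\hat\Lambda_2$,
\begin{align*}
\langle\hat f_1^{(1)},\hat f_2^{(2)}\rangle-\langle f_1,f_2\rangle
={}&-\langle f_1-\Pi f_1,f_2-\Pi f_2\rangle+O(K/N)\\
&+\langle\zeta_1,\Pi f_2+\vartheta_2\rangle+\langle\Pi f_1+\vartheta_1,\zeta_2\rangle+\langle\zeta_1,\zeta_2\rangle .
\end{align*}
The variables $\zeta_1$ and $\zeta_2$ are independent, so $\mathbb E\langle\zeta_1,\zeta_2\rangle^2\le CK^5/N^2$. The root-mean-square error is therefore at most
\begin{equation}
C\big(K^{-2\beta}+N^{-1/2}+K^{5/2}/N\big)\le Cr_N .
\label{eq:quad}
\end{equation}
Integrating over $\iota$ and using (\ref{eq:taylor}), (\ref{eq:ends}) and (\ref{eq:rem}), we obtain $\|\hat R(\theta_*)\|=O_P(r_N)$.

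It remains to check the Lipschitz condition for (\ref{eq:red}). The correction $\omega_\iota(\hat\Lambda_1+\hat\Lambda_2)$ is linear in $c$. Its first two derivatives in $\tau$ are sums of estimates of the same type, with weights $\partial_\tau^mg$, $m\le2$. They vanish wherever $\omega_\iota=0$. Each estimated quantity is $O(\rho)$, and (\ref{eq:quad}) bounds the error of its estimate. So the correction and these two derivatives have conditional root-mean-square norm $O(\rho+r_N)$ at every $\tau$.

By the Sobolev inequality on $[\tau_-,\tau_+]$, the Lipschitz constant of the correction is $O_P(\rho+r_N)$, which tends to zero. Hence (\ref{eq:red}) applies to $\hat R$ with probability tending to one.
\end{proof}

For $\beta\ge3/2$, and so for all smooth sigmoids, $\hat\Lambda_2$ can be omitted, because then $\|D\|_2^2=O_P(N^{-1/2})$. The gain is recovered as well. For $1\le\beta\le2$, the curve $(\hat c\cdot\xi,\ \hat\tau\dot\xi_1+\xi_1)$ follows $(c_*\cdot x,y)$ with root-mean-square error $O_P(N^{-\beta/(2\beta+3)})$.

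\subsection{Optimality of the Method}

A lower bound does not follow from the known ones for functionals, because the admissible curves must solve Eq.~(\ref{eq:net}). We construct such curves directly.

\begin{theorem}
\label{th:low}
Let $n\ge4$, $\beta\ge1$, $T>0$. For $M$ large enough and $\kappa_0$ small enough, the following hold.

(a) For every small $\delta$, two networks in $\mathcal N(\beta,M,\kappa_0)$ have trajectories uniformly within $C\delta$ of each other, while their parameters differ by $\Delta\ge\delta/C$.

(b) For independent errors $e_i\sim N(0,\sigma^2I)$, $\sigma>0$, there is $c_0>0$ such that, for all large $N$ and every estimator,
\[
\sup_{\mathcal N(\beta,M,\kappa_0)}\mathbb P\{\Delta(\hat\theta)\ge c_0r_N\}\ge1/4 .
\]
\end{theorem}

\begin{proof}
\emph{A reference network.}
Give all nodes the same time constant $\tau_*$. Choose disjoint intervals $I_1,I_2\subset(0,T)$ and a frequency $\Omega$ such that each interval contains at least four periods. Let $x_1$ be smooth, equal to $\sin\Omega t$ on $I_1$ and to $Y+\sin\Omega t$ on $I_2$. For large $Y$, the ranges of $y=\tau_*\dot x_1+x_1$ on $I_1$ and $I_2$ are disjoint. Take a smooth $F_1$ with $F_1'>0$ that is the identity near the first range and has slope $2$ over the second. Put $u=F_1^{-1}(y)$.

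Choose a short closed interval $U$ of regular values of $u$, interior to $u(I_1)$ and containing neither $u(0)$ nor $u(T)$. Let $J\subset I_1$ be a time interval mapped bijectively onto $U$. Take nonzero smooth functions $g_4,\dots,g_n$ with disjoint supports inside $J$, and set
\[
x_2=Ht+u,\qquad x_3=Ht,\qquad x_k=Ht+g_k\quad(k\ge4).
\]
Node $1$ has the input $x_2-x_3=u$. Each node $k\ge2$ has the input $x_k$ and the gain defined by $F_k(x_k)=\tau_*\dot x_k+x_k$. For large $H$ this gain is smooth and increasing. After extending the gains to bounded monotone functions, we have a solution of (\ref{eq:net}).

We check the conditions of Lemma~\ref{lem:open}. Write
\[
v=c\cdot x=\alpha_1x_1+\alpha_2u+\alpha_3t+\sum_{k\ge4}\alpha_kg_k .
\]
The map $c\mapsto\alpha$ is a linear bijection, and $c$ is parallel to $w_1$ exactly when only $\alpha_2$ is nonzero.

Suppose $R[x,\theta]=0$. By Lemma~\ref{lem:cross}(a), on each $I_j$ the function $v$ takes equal values at equal values of the sinusoid $z$. In particular $v$ is periodic on $I_1$, so $\alpha_k=0$ for $k\ge3$. On $I_j$ the oscillating parts of $v$ and $z$ must then be proportional. This means $\alpha_2\tau_*=(j\alpha_1+\alpha_2)\tau$ for $j=1,2$. Hence $\alpha_1=0$ and $\tau=\tau_*$, which proves (i).

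For (ii), expand $v=c'\cdot x$ in the same way. Lemma~\ref{lem:cross}(b) gives $j[v]+\gamma[x_1]=0$ on $I_j$. Periodicity again gives $\alpha_k=0$ for $k\ge3$. Lemma~\ref{lem:cross}(c) then gives $j\alpha_1+\gamma=0$ for $j=1,2$. So $\tau'=0$ and $c'$ is parallel to $c_*$, which forces $c'=0$. Thus $\kappa$ is bounded below near the reference network.

\emph{A smooth perturbation.}
Add $\delta(x_4-x_3)=\delta g$, where $g=g_4$, to the input of node $1$. This changes $c_*$ by an amount of order $\delta$, and $(x,\dot x)$ by $O(\delta)$, which proves (a). The Kullback--Leibler divergence between the two laws of the data is $O(N\delta^2)$. Take $\delta$ to be a small multiple of $N^{-1/2}$, so that the total variation distance is at most $1/2$. Le Cam's two-point bound~\cite{Tsybakov} gives (b) for $\beta\ge5/4$.

\emph{A rough perturbation.}
Let $1\le\beta<5/4$. We hide the same change of the coupling behind correlated ripples of two gains. Divide $U$ into cells $U_i=[\mu_i,\mu_i+h]$, with $h$ of order $N^{-2/(4\beta+5)}$. Let $t_i\in J$ satisfy $u(t_i)=\mu_i$. Fix a smooth $f$ supported in $(1/4,3/4)$ with $\int f=0$ and $\int f'^2=1$. Put
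\[
f_i(u)=f\Big(\frac{u-\mu_i}h\Big),\qquad\chi_i(u)=f'\Big(\frac{u-\mu_i}h\Big),\qquad A=a_0h^\beta,\qquad\delta=A^2,
\]
with a small constant $a_0\le1$. Note that $A\le h$. For signs $\nu_i=\pm1$ define
\[
\tilde F_1=F_1+A\sum_i\nu_if_i,\qquad
\tilde x_2=x_2-Ah\,\mathbf 1_J\sum_i\nu_i\,g(t_i)\,\chi_i(u),\qquad
\tilde u=\tilde x_2-x_3+\delta(x_4-x_3).
\]
The nodes $k\ge3$ are unchanged, and the gain of node $2$ is redefined from $\tilde x_2$ as above. Let $\tilde x_1$ solve its equation with $\tilde y=\tilde F_1(\tilde u)$ and the old initial value.

The changes of $F_1$ in $C^\beta$ and of $x_2$ in $C^{1+\beta}$ are $O(a_0)$. So for small $a_0$ all gains remain monotone, with bounded $C^\beta$ norms. Moreover $(x,\dot x)$ changes by $O(A)$. By Lemma~\ref{lem:open}, all these networks lie in $\mathcal N(\beta,M,\kappa_0)$ for large $N$. They share one coupling vector, at distance of order $\delta\asymp r_N$ from the reference one.

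Let $V_i=u^{-1}(U_i)$. This set consists of a bounded number of time intervals of length $O(h)$. Since $|\tilde u-u|=O(h^2)$, the difference $\tilde y-y$ on $V_i$ depends only on $\nu_i$. Outside the sets $V_i$ it vanishes. We can thus write $\tilde y-y=\sum_i(m_i+\nu_io_i)$, with $m_i,o_i$ supported in $V_i$.

Outside $J$ we have $m_i=0$ and $o_i=Af_i(u)$. On $J\cap V_i$,
\[
\tilde y-y=\delta g-Ah\nu_ig(t_i)\chi_i+A\nu_if\Big(\frac{u-\mu_i}h+\frac{\delta g}h-A\nu_ig(t_i)\chi_i\Big).
\]
The shift of the argument of $f$ is $O(A)$. Taylor expansion gives
\[
o_i=Af_i(u)+O(Ah),\qquad m_i=A^2\big(g-g(t_i)\chi_i^2\big)+O(A^3).
\]
On each interval of $V_i$, the functions $\dot u$ and $g$ vary by $O(h)$, and $\dot u$ is bounded away from zero. The conditions $\int f=0$ and $\int f'^2=1$ therefore give, over each such interval,
\[
\int o_i\,dt=O(Ah^2),\qquad\int m_i\,dt=O(A^2h^2).
\]
The second estimate is the cancellation we need: on average, the two ripples undo the change of the coupling.

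The difference $\tilde x_1-x_1$ is the convolution of $\tilde y-y$ with the causal kernel $\tau_*^{-1}e^{-t/\tau_*}$. Consider an input of size $Q$, supported on an interval of length $O(h)$, with integral $O(Qh^2)$. Its response is $O(Qh)$ on that interval and $O(Qh^2)$ elsewhere. Including the change of $x_2$, we obtain
\[
\tilde x=x+\bar m+\sum_i\nu_iZ_i ,
\]
where $\|\bar m\|_\infty=O(A^2h)$, and $Z_i$ is $O(Ah)$ on $V_i$ and $O(Ah^2)$ elsewhere.

Now draw the signs independently and uniformly. Let $\Gamma_{ij}=\sigma^{-2}\sum_lZ_i(lT/N)\cdot Z_j(lT/N)$. Since $Nh\to\infty$, we have $\Gamma_{ii}=O(NA^2h^3)$ and $\Gamma_{ij}=O(NA^2h^4)$ for $i\ne j$. There are $O(1/h)$ cells, so the Frobenius norm satisfies
\[
\|\Gamma\|_F^2\le CN^2A^4h^5\le Ca_0^4 .
\]

Compare the resulting mixture of laws of the data with the Gaussian law centered at $x+\bar m$. Let $\nu'$ be an independent copy of $\nu$, and let $G$ be a standard Gaussian vector. Applying $\cosh s\le e^{s^2/2}$ twice, we bound the $\chi^2$ divergence:
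\[
1+\chi^2=\mathbb E e^{\nu\cdot\Gamma\nu'}\le\mathbb E e^{|\Gamma\nu|^2/2}
=\mathbb E e^{G\cdot\Gamma\nu}\le\mathbb E e^{|\Gamma G|^2/2}
=\det(I-\Gamma^2)^{-1/2}\le e^{\|\Gamma\|_F^2}.
\]
The last two steps hold when $\|\Gamma\|_F^2\le1/2$, which is so for small $a_0$.

The shift $\bar m$ contributes a Kullback--Leibler divergence $O(NA^4h^2)=O(N^{(1-4\beta)/(4\beta+5)})$, which tends to zero. For small $a_0$ and large $N$, the mixture is therefore within total variation distance $1/2$ of the law of the reference network. Le Cam's bound gives (b).
\end{proof}

\section{Conclusions}

We have shown that the couplings and the time constants of a firing-rate network can be recovered from noisy data without knowing the gain functions, and we have found the best possible order of the error. For gains of smoothness at least $5/4$ this order is $N^{-1/2}$, as if the gains were known. For merely Lipschitz gains it is $N^{-4/9}$. The proof of Theorem~\ref{th:up} uses only the equation of the node under study and the smoothness of the observed signals. Nodes that do not project onto it may thus be hidden or may follow other laws.

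The rates refer to increasingly dense sampling of a fixed window in a network of fixed size, and optimality is meant in the worst case over the class. The constants depend on $\kappa$, which we expect to be small for large networks and for nearly sinusoidal regimes. This would reconcile Theorem~\ref{th:id} with the numerical observations of Ref.~\cite{P17}. That theorem concerns almost every gain in a family; for one prescribed gain, such as the exact logistic function, $\kappa>0$ remains a condition on the trajectory. We have not tested the estimators numerically. Long records at a fixed sampling step, dynamical noise, hidden presynaptic nodes, and optimal rates for the voltage formulation are not covered here.

\end{document}
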